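# On Co-ordinate Thresholding in Sparse CCA: A Short Proof of the Operator Norm Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Laha and Mukherjee on co-ordinate thresholding in sparse Canonical Correlation Analysis (CCA), which yields polynomial time support recovery up to sparsity of order $\sqrt n$. We give a short proof that covers all three of their threshold regimes at once and is non-asymptotic, with explicit constants. Conditioning makes the noise a Gaussian matrix. Its norm after thresholding is then bounded by rounding unit vectors to a coarse lattice and applying textbook Gaussian inequalities. We also give brief proofs of their support recovery guarantee and their low-degree bound.

## I. Introduction

Canonical Correlation Analysis looks for the most strongly correlated linear combinations of two random vectors $X\in\mathbb R^p$ and $Y\in\mathbb R^q$. In its sparse version only $s$ of the $p+q$ variables enter these combinations, and one wishes to identify them from $n$ observations. Efficient estimators are well understood when $s\lesssim\sqrt{n/\log(p+q)}$ (cf. [3], [4]). Laha and Mukherjee [1] showed that, for Gaussian data with known marginal covariances and $p+q\asymp n$, co-ordinate thresholding (CT) reaches $s\asymp\sqrt n$. The operator norm bound behind this, Theorem 4 of [1], is the central technical result of that paper and our main subject.

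The difficulty lies in the size of the threshold. A threshold of order $\sqrt{\log(p+q)/n}$ erases every noise entry [5]. To reach $s\asymp \sqrt n$ one must use a threshold of order $1/\sqrt n$. A constant fraction of the noise entries then survive, and they are dependent.

Deshpande and Montanari [2] overcame this obstacle for sparse principal component analysis (PCA); see [6], [7] for later work on that problem. Their argument rests on a concentration inequality for functions whose gradient is small only on a good set. The proof in [1], which is the only one we know for CCA, adapts this argument to correlated co-ordinates. It also needs a latent variable representation, fourth moment bounds, a Chernoff inequality for dependent indicators, and a separate analysis of each of three regimes. We show that all of these devices can be dropped.

### A. Summary of Main Results

*1) Co-ordinate thresholding:* Theorem 1 bounds the error of CT for every threshold above an explicit level. It contains Theorem 4 of [1], which we restate as Corollary 1. The proof consists of Appendix B and two lemmas, which are proved in Appendix E. It relies only on the classical Facts 1 and 2.

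*2) Companion results:* Theorems 2 and 3 recover Theorems 1 and 3 of [1], on the cleaning step and the low-degree likelihood ratio. We do not revisit Theorem 2 of [1], whose proof is already a direct use of Fano's inequality.

### B. Notation

For a matrix $A$, we write $A_{k*}$ for its $k$-th row and $D(A)$ for the index set of its nonzero rows. The symbols $\|A\|_{op}$, $\|A\|_F$, $\langle A,A'\rangle$ and $A\circ A'$ stand for the operator norm, Frobenius norm, trace inner product and entrywise product. We put
$$\|A\|_{\infty\to1}=\max\{x^TAy:\ x,y\text{ have entries }\pm1\}.$$
Soft thresholding, $\eta(x;t)=\operatorname{sign}(x)\max\{|x|-t,0\}$, acts on matrices entrywise. We write $\log_+=\max\{\log,0\}$. Constants $C,c$ are absolute, and $C_{\mathcal B}$ depends only on the model parameter $\mathcal B$ below. Their values may change between occurrences.

## II. Mathematical Formalism

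We observe $n$ independent copies $(X_l,Y_l)$ of a centered pair $(X,Y)$ with covariances $\Sigma_x,\Sigma_y$ and cross-covariance $\Sigma_{xy}$ of rank $r\ge1$. The canonical correlations $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_r)$ and directions $U=[u_1,\dots,u_r]$, $V=[v_1,\dots,v_r]$ satisfy
$$\Sigma_{xy}=\Sigma_xU\Lambda V^T\Sigma_y,\qquad U^T\Sigma_xU=V^T\Sigma_yV=I_r .$$
We work in the model of [1].

**Definition 1.** For $\mathcal B>1$, the class $\mathcal P(r,s_x,s_y,\mathcal B)$ consists of the laws with the following properties.

- **A1.** $X$ and $Y$ are sub-Gaussian, with sub-Gaussian norms bounded in terms of $\mathcal B$.
- **A2.** $\Lambda_r\ge1/\mathcal B$.
- **A3.** $|D(U)|=s_x$ and $|D(V)|=s_y$.
- **A4.** The eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/\mathcal B,\mathcal B]$.
- **A5.** $\Lambda_{i-1}-\Lambda_i\ge1/\mathcal B$ for $2\le i\le r$.

Its jointly Gaussian members form the class $\mathcal P_G(r,s_x,s_y,\mathcal B)$.

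The uniform bound in A1 is implicit in [1]. Assumptions A2 and A5 play no role in Theorem 1. Throughout,
$$m=p+q,\qquad s=s_x+s_y\ge2,\qquad \Theta=\Sigma_x^{-1}\Sigma_{xy}\Sigma_y^{-1}=U\Lambda V^T .$$

## III. Main Results

Section III-A treats co-ordinate thresholding. Section III-B passes from estimation to support recovery, and Section III-C concerns the computational limit.

### A. Analysis of Co-ordinate Thresholding

Suppose $\Sigma_x$ and $\Sigma_y$ are known. As in [3] and [1], thresholding is applied to
$$\widetilde\Sigma_{xy}=\Sigma_x^{-1}\Big(\frac1n\sum_{l=1}^nX_lY_l^T\Big)\Sigma_y^{-1}.$$

**Theorem 1.** *Let the law of $(X,Y)$ belong to $\mathcal P_G(r,s_x,s_y,\mathcal B)$, and let $n\ge\max\{s^2,4\log m\}$. Fix any*
$$\tau\ge9\mathcal B\sqrt{\log_+\frac{m}{es^2}} .$$
*Then, with probability at least $1-6/m$,*
$$\big\|\eta(\widetilde\Sigma_{xy};\tau/\sqrt n)-\Theta\big\|_{op}\le(\tau+160\mathcal B)\frac{s}{\sqrt n}.$$

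Inserting the thresholds of [1] gives their theorem, with $\mathcal B$ in place of their prefactor $\mathcal B^2$.

**Corollary 1** (Theorem 4 of [1])**.** *Let the law of $(X,Y)$ belong to $\mathcal P_G(r,s_x,s_y,\mathcal B)$, with $s<\sqrt n$, $\log(p\vee q)=o(n)$ and $\log n=o(\sqrt p\vee\sqrt q)$. Take $K\ge1288\mathcal B^4$ and $C_1\ge81\mathcal B^4$, and set*
$$(\tau,c_{\mathcal B})=\begin{cases}\big(\sqrt{C_1\log m},\ C_1\big)&\text{if } s^2<2^{1/4}m^{3/4}\quad\text{(case i)},\\[2pt] \big(\sqrt{K\log(m/s^2)},\ K\big)&\text{if } 2^{1/4}m^{3/4}\le s^2\le m/e\quad\text{(case ii)},\\[2pt] (0,\ 1)&\text{otherwise}\quad\text{(case iii)}.\end{cases}$$
*Then, with probability $1-o(1)$,*
$$\big\|\eta(\widetilde\Sigma_{xy};\tau/\sqrt n)-\Theta\big\|_{op}\le163\,\mathcal B\,\frac s{\sqrt n}\max\Big\{\sqrt{c_{\mathcal B}\log_+(m/s^2)},\,1\Big\}.$$

Both results are proved in Appendix B.

**Remark 1.** We have corrected two misprints in the statement in [1]. It reads $p\vee q=o(\log n)$, which contradicts the hypothesis that follows it; their key lemma assumes $\log(p\vee q)=o(n)$. It also lists the first two values of $c_{\mathcal B}$ in the order opposite to the one their proof gives.

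*Main idea behind the proof of Theorem 1:* As in [1], [2], we separate the block $D(U)\times D(V)$, which is easy to handle, from the rest of the matrix. The co-ordinates of $\Sigma_x^{-1}X$ outside $D(U)$ are independent of $Y$. Given the $Y_l$, the corresponding rows of $\widetilde\Sigma_{xy}$ therefore form a Gaussian matrix $G$. Since $\eta$ is globally Lipschitz in $G$, no local concentration inequality is needed.

To bound $x^T\eta(G)y$, we round $x$ and $y$ to a lattice whose spacing is a large multiple of $m^{-1/2}$. The unit ball contains few points of this lattice, so ordinary concentration controls every term containing one. The remaining term pairs the two rounding errors. These lie in a cube, so that term is controlled by $\|\eta(G)\|_{\infty\to1}$. For sign vectors $x,y$, the squared norm of the gradient of $x^T\eta(G)y$ is the number of surviving entries, whichever signs are chosen. We need only the mean of that number, so dependence among the survivors does not matter.

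The ingredients have precedents. Treating large and small co-ordinates differently is already part of [2]. Lattice nets are used in [8], [9], and the covering of a ball by few cubes is classical [10]. Our bound on $\|\eta(G)\|_{\infty\to1}$ uses the rotation argument of Maurey and Pisier [11]. Our contribution is to combine these after conditioning.

### B. From Estimation to Support Recovery

The cleaning step of [1] computes estimators $\widehat U=[\widehat u_1,\dots,\widehat u_r]$ of $U$ and $\widehat\Omega$ of $\Sigma_y^{-1}$ from the first half of the sample. It computes the empirical cross-covariance $\widehat\Sigma^{(2)}_{yx}$ from the second half, and returns
$$\widehat D(V)=\Big\{k:\ \max_i\big|(\widehat\Omega\,\widehat\Sigma_{yx}^{(2)}\widehat U)_{ki}\big|>\mathtt{cut}\Big\}.$$
Write $\mathrm{Sig}_y=\min_{k\in D(V)}\|V_{k*}\|_\infty$.

**Theorem 2.** *Let the law of $(X,Y)$ belong to $\mathcal P(r,s_x,s_y,\mathcal B)$, and let $\log m\le n$. Condition on a first half-sample for which*
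$$\max_i\min_\pm\|\Sigma_x^{1/2}(\pm\widehat u_i-u_i)\|_2\le\frac1{2\mathcal B\sqrt r},\qquad\max_k\|(\widehat\Omega-\Sigma_y^{-1})_{k*}\|_2\le\Delta.\tag{1}$$
*Put $\gamma=C_{\mathcal B}\big(\Delta+\sqrt{(\log m)/n}\big)$, with $C_{\mathcal B}$ large enough. If*
$$\gamma\le\mathtt{cut}\le\mathrm{Sig}_y/(2\mathcal B)-\gamma,\tag{2}$$
*then $\widehat D(V)=D(V)$ with probability at least $1-2/m$.*

Theorem 1 of [1] considers three types of precision matrix estimator, each with a rate $\epsilon_n$. With their constant $C_{\rm pre}$ normalized to be at least one, every type has $\Delta\le\epsilon_n$ and $\sqrt{(\log m)/n}\le\epsilon_n$. Thus Theorem 2 covers all three as $m\to\infty$.

The CT algorithm of [1] takes $\widehat\Omega=\Sigma_y^{-1}$ and computes the thresholded matrix $\widehat\Theta$ from the first half-sample. It lets $\Sigma_x^{1/2}\widehat u_i$ be the $i$-th left singular vector of $\Sigma_x^{1/2}\widehat\Theta\Sigma_y^{1/2}$.

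**Corollary 2.** *In the setting of Corollary 1, suppose that (2) holds with $\Delta=0$ and that*
$$n\ge C_{\mathcal B}\,rs^2\max\{c_{\mathcal B}\log(m/s^2),1\}$$
*for a large enough $C_{\mathcal B}$. Then the CT algorithm recovers $D(V)$ with probability $1-o(1)$.*

The proofs are in Appendix C.

### C. Computational Limits

Let $\alpha\in\mathbb R^p$ have independent entries, equal to each of $\pm s_x^{-1/2}$ with probability $s_x/(2p)$ and zero otherwise. Draw $\beta\in\mathbb R^q$ independently in the same way, using $s_y$ and $q$. Given $(\alpha,\beta)$, the observations are Gaussian with identity marginal covariances. Their cross-covariance is $\alpha\beta^T/\mathcal B$ if $\|\alpha\|_2\|\beta\|_2<\mathcal B$, and zero otherwise.

Let $\mathbb L_n$ be the density of the resulting mixture with respect to the standard Gaussian law $\mathbb Q_n$ on $\mathbb R^{nm}$. Let $\mathbb L_n^{\le D_n}$ be its projection in $L_2(\mathbb Q_n)$ onto polynomials of degree at most $D_n$. Boundedness of this projection is the usual low-degree evidence for computational hardness [12].

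**Theorem 3.** *If $D_n\le n$, $\ s_x,s_y\ge\sqrt{enD_n}/\mathcal B$ and $p,q\ge3en/\mathcal B^2$, then $\|\mathbb L_n^{\le D_n}\|^2_{L_2(\mathbb Q_n)}\le9/8$.*

This is Theorem 3 of [1] without their restriction $D_n\le\min\{\sqrt p,\sqrt q\}$. It is proved in Appendix D.

*Main idea behind the proof of Theorem 3:* Following [1], [13], we express the norm through the overlaps of two draws from the prior. Mehler's formula gives this expression at once; see [14] for related Hermite computations. A pairing argument then bounds the series by a geometric one.

## IV. Discussion

The guarantee for CT reduces to one statement about thresholded Gaussian matrices, Lemma 1 below, which needs no independence among the entries. We have not optimized the exponent in that lemma, since it affects only the constant in the threshold. Gaussianity is used both to turn zero correlation into independence and inside the lemma. Our argument therefore does not settle the extensions to sub-Gaussian data or to unknown $\Sigma_x,\Sigma_y$ raised in [1].

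## Appendix A. Proof Preliminaries

**Fact 1** ([15, Theorems 3.20, 5.5, 5.6 and Section 2.5])**.** *Let $G$ be a centered Gaussian vector with covariance at most the identity, and let $f,f_1,\dots,f_N$ be 1-Lipschitz.*

(a) *For $u\ge0$, $\ \mathbb P(f(G)>\mathbb Ef(G)+u)\le e^{-u^2/2}$.*

(b) *$\mathbb E\max_kf_k(G)\le\max_k\mathbb Ef_k(G)+\sqrt{2\log N}$.*

(c) *If $f$ is almost surely differentiable at $G$, then $\operatorname{Var}f(G)\le\mathbb E\|\nabla f(G)\|_2^2$.*

These are usually stated for a standard Gaussian vector $Z$. The form above follows by writing $G=TZ$ with $\|T\|_{op}\le1$. We also use the scalar bound $\mathbb P(|N(0,1)|\ge u)\le e^{-u^2/2}$ for $u\ge0$.

**Fact 2** ([16, Theorem II.13])**.** *Let $\mathbf Z$ be an $n\times k$ standard Gaussian matrix and $u\ge0$. Its largest singular value exceeds $\sqrt n+\sqrt k+u$ with probability at most $e^{-u^2/2}$. If $k\le n$, its smallest is below $\sqrt n-\sqrt k-u$ with probability at most $e^{-u^2/2}$.*

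## Appendix B. Proof of Theorem 1 and Corollary 1

The following lemma is proved in Appendix E.

**Lemma 1.** *Let $G$ be a matrix with at most $m$ rows and at most $m$ columns, whose entries are centered and jointly Gaussian. Let $t\ge0$, $\sigma>0$ and $0<\varepsilon\le1$. Suppose that*
$$\operatorname{Var}\langle A,G\rangle\le\sigma^2\|A\|_F^2\ \text{ for all }A,\qquad\mathbb P(|G_{ij}|\ge t)\le\varepsilon^{10}\ \text{ for all }i,j.$$
*Then $\|\eta(G;t)\|_{op}\le12\,\sigma\varepsilon\sqrt m$ with probability at least $1-1/m$.*

*Proof of Theorem 1.* Set
$$t=\tau/\sqrt n,\qquad\varepsilon=\min\{1,es^2/m\},\qquad L=\log(1/\varepsilon),$$
so that $\tau\ge9\mathcal B\sqrt L$. The jointly Gaussian vectors $\widetilde X=\Sigma_x^{-1}X$ and $\widetilde Y=\Sigma_y^{-1}Y$ each have covariance at most $\mathcal BI$. Their cross-covariance is $\Theta$, which vanishes outside $D(U)\times D(V)$. If $\mathbf X\in\mathbb R^{n\times p}$ and $\mathbf Y\in\mathbb R^{n\times q}$ are their data matrices, then $\widetilde\Sigma_{xy}=\mathbf X^T\mathbf Y/n$.

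We partition $\eta(\widetilde\Sigma_{xy};t)-\Theta$ into the blocks
$$D(U)^c\times\{1,\dots,q\},\qquad D(U)\times D(V)^c,\qquad D(U)\times D(V).$$

*1) The two noise blocks:* By Facts 1(a) and 2, outside an event of probability $(q+1)e^{-n/2}\le1/m$, every column of $\mathbf Y$ has norm at most $2\sqrt{\mathcal Bn}$, and $\|\mathbf Y\|_{op}\le\sqrt{\mathcal B}(2\sqrt n+\sqrt m)$. Condition on such a $\mathbf Y$.

Let $\mathbf X_0$ consist of the columns of $\mathbf X$ outside $D(U)$. It is uncorrelated with $\mathbf Y$, hence independent of it. So $G=\mathbf X_0^T\mathbf Y/n$ is conditionally a centered Gaussian matrix, with
$$\operatorname{Var}\langle A,G\rangle=n^{-2}\operatorname{Var}\langle\mathbf YA^T,\mathbf X_0\rangle\le\mathcal Bn^{-2}\|\mathbf YA^T\|_F^2 .$$
This gives the first hypothesis of Lemma 1 with $\sigma=\mathcal B(2\sqrt n+\sqrt m)/n$. It also gives $\operatorname{Var}G_{ij}\le4\mathcal B^2/n$, whence
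$$\mathbb P(|G_{ij}|\ge t)\le e^{-\tau^2/(8\mathcal B^2)}\le e^{-10L}=\varepsilon^{10}.$$
Since $\varepsilon\le1$, $\varepsilon m\le es^2$ and $s\le\sqrt n$, the lemma yields
$$\|\eta(G;t)\|_{op}\le12\mathcal B\Big(2\sqrt{\frac{\varepsilon m}n}+\frac{\varepsilon m}n\Big)\le12(2\sqrt e+e)\mathcal B\frac s{\sqrt n}\le73\mathcal B\frac s{\sqrt n}.$$
This bounds the first block, with total failure probability at most $2/m$. Exchanging $X$ and $Y$ gives the same bound on $\{1,\dots,p\}\times D(V)^c$. The second block is a submatrix of that one, so it obeys the bound too.

*2) The signal block:* Thresholding moves each entry by at most $t$. It therefore moves this block by at most $t\sqrt{s_xs_y}\le\tau s/(2\sqrt n)$ in Frobenius norm.

It remains to bound the same block of $\widetilde\Sigma_{xy}-\Theta$. Represent the $s$ relevant co-ordinates as $\widetilde X_{D(U)}=A_1Z$ and $\widetilde Y_{D(V)}=A_2Z$, with $Z\sim N(0,I_s)$ and $\|A_1\|_{op},\|A_2\|_{op}\le\sqrt{\mathcal B}$. The block is then $A_1(\mathbf Z^T\mathbf Z/n-I_s)A_2^T$, where $\mathbf Z$ is an $n\times s$ standard Gaussian matrix. Put
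$$w=\frac{\sqrt s+\sqrt{2\log m}}{\sqrt n}\le2.$$
By Fact 2, the block has norm at most $\mathcal Bw(2+w)\le4\mathcal Bw$ with probability at least $1-2/m$. Now $\log m\le L+1+2\log s\le L+2s$, so
$$w\sqrt n\le3\sqrt s+\sqrt{2L}\le(3+\sqrt L)s.$$
Hence $4\mathcal Bw\le(12\mathcal B+\tau/2)s/\sqrt n$, and the signal block contributes at most $(\tau+12\mathcal B)s/\sqrt n$ in all.

Adding the three blocks gives $(\tau+158\mathcal B)s/\sqrt n$, with failure probability at most $6/m$. ∎

*Proof of Corollary 1.* The hypotheses give $m\to\infty$ and, eventually, $n\ge4\log m$. Each threshold is admissible in Theorem 1. In cases (i) and (ii) this is because $C_1,K\ge81\mathcal B^2$, and in case (iii) because $m<es^2$. In case (i), for $m\ge4$,
$$\log(m/s^2)\ge\tfrac14\log(m/2)\ge\tfrac18\log m .$$
So $\tau\le\sqrt{8c_{\mathcal B}\log_+(m/s^2)}$ in every case, and Theorem 1 gives the claim. ∎

## Appendix C. Proof of Theorem 2 and Corollary 2

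*Proof of Theorem 2.* The signs of the $\widehat u_i$ do not affect $\widehat D(V)$, so assume that the plus sign attains each minimum in (1). Write $\widehat\omega_k^T$ for the $k$-th row of $\widehat\Omega$. Then $\|\widehat u_i\|_2\le2\sqrt{\mathcal B}$ and $\|\widehat\omega_k\|_2\le\mathcal B+\Delta$.

The entry $T_{ki}=\widehat\omega_k^T\widehat\Sigma^{(2)}_{yx}\widehat u_i$ averages independent copies of $(\widehat\omega_k^TY)(X^T\widehat u_i)$. This product of sub-Gaussian variables has sub-exponential norm at most $\kappa=C_{\mathcal B}(1+\Delta)$. Bernstein's inequality [17, Lemma 2.7.7 and Corollary 2.8.3] gives
$$\mathbb P(|T_{ki}-\mathbb ET_{ki}|>\kappa u)\le2e^{-cn\min\{u^2,u\}}.$$
Take $u=C\sqrt{(\log m)/n}$, so that the right side is at most $2m^{-3}$.

As $\|\Sigma_{yx}\|_{op}\le\mathcal B$, the mean $\mathbb ET_{ki}$ is within $2\mathcal B^{3/2}\Delta$ of
$$\mu_{ki}=(\Sigma_y^{-1}\Sigma_{yx}\widehat u_i)_k=V_{k*}\Lambda U^T\Sigma_x\widehat u_i .$$
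A union bound therefore gives $\max_{k,i}|T_{ki}-\mu_{ki}|<\gamma$ with probability at least $1-2/m$.

If $k\notin D(V)$, then $\mu_{ki}=0$ for all $i$. If $k\in D(V)$, then (1) gives
$$|\mu_{ki}-\Lambda_iV_{ki}|\le\frac{\|V_{k*}\|_2}{2\mathcal B\sqrt r}\le\frac{\|V_{k*}\|_\infty}{2\mathcal B},$$
so $\max_i|\mu_{ki}|\ge\mathrm{Sig}_y/(2\mathcal B)$ by A2. Any cut-off satisfying (2) separates the two cases. ∎

*Proof of Corollary 2.* We use the Davis–Kahan theorem [18, Corollary 1], applied to symmetric dilations. It says that if a singular value is at distance at least $g$ from zero and from the others, a perturbation $E$ moves its left singular vector by at most $4\|E\|_{op}/g$, up to sign.

The matrix $\Sigma_x^{1/2}\Theta\Sigma_y^{1/2}$ has singular values $\Lambda_i$ and left singular vectors $\Sigma_x^{1/2}u_i$. By A2 and A5 we may take $g=1/\mathcal B$, so
$$\min_\pm\|\Sigma_x^{1/2}(\pm\widehat u_i-u_i)\|_2\le4\mathcal B^2\|\widehat\Theta-\Theta\|_{op}.$$
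Apply Corollary 1 to the first half-sample. By the assumed lower bound on $n$, the right side is at most $1/(2\mathcal B\sqrt r)$ with probability $1-o(1)$. Theorem 2 with $\Delta=0$ completes the proof. ∎

## Appendix D. Proof of Theorem 3

Let $h_k$ be the orthonormal Hermite polynomials. We use two classical identities [19]. First, a standard bivariate normal law with correlation $\rho\in[0,1)$ has density $\sum_k\rho^kh_k(x)h_k(y)$ relative to the independent one (Mehler's formula). Second, for unit vectors $a,a'$ and standard Gaussian $Z$,
$$\mathbb E\,h_k(a^TZ)h_{k'}(a'^TZ)=1\{k=k'\}(a^Ta')^k.$$

Let $a,b$ be the unit vectors along $\alpha,\beta$, chosen arbitrarily for a zero vector. Let $\rho=\|\alpha\|_2\|\beta\|_2/\mathcal B$ if this is less than one, and $\rho=0$ otherwise. Given $(\alpha,\beta)$, the likelihood ratio is
$$\sum_{k_1,\dots,k_n\ge0}\ \prod_{l=1}^n\rho^{k_l}h_{k_l}(a^TX_l)h_{k_l}(b^TY_l).$$
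There are $\binom{n+k-1}k$ terms with $\sum_lk_l=k$. In suitable orthonormal co-ordinates, each is a multiple of a Hermite polynomial of degree $2k$. With primes marking an independent draw from the prior, it follows that
$$\|\mathbb L_n^{\le D_n}\|^2_{L_2(\mathbb Q_n)}=\sum_{0\le k\le D_n/2}\binom{n+k-1}k\mathbb ER^k,\qquad R=\rho\rho'(a^Ta')(b^Tb').\tag{3}$$
The symmetry $\alpha\mapsto-\alpha$ removes the odd terms. Also $|R|\le\mathcal B^{-2}|\alpha^T\alpha'||\beta^T\beta'|$.

Fix $1\le j\le D_n/4$. We have $s_x\alpha^T\alpha'=\sum_{i\le p}\xi_i$, where the $\xi_i\in\{0,\pm1\}$ are independent and symmetric, with $\sum_i\mathbb E\xi_i^2=s_x^2/p$. Then
$$\mathbb E\Big(\sum_i\xi_i\Big)^{2j}\le(2j-1)!!\ \mathbb E\Big(\sum_i\xi_i^2\Big)^j\le(2j-1)!!\,\Big(\frac{s_x^2}p+j\Big)^j.$$
The first inequality holds because a monomial with nonzero mean has indices that can be matched in equal pairs. For the second, sum out the $j$ indices one at a time. An index either repeats one of fewer than $j$ others and contributes a factor one, or is new, and the new choices contribute at most $s_x^2/p$ in total.

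The hypotheses give $1/p+j/s_x^2\le7\mathcal B^2/(12en)$, and the same reasoning applies to $\beta$. Since $((2j-1)!!)^2\le(2j)!$ and $n+2j\le3n/2$, the term $k=2j$ of (3) is at most
$$\frac{(n+2j)^{2j}}{(2j)!}\,((2j-1)!!)^2\Big(\frac7{12en}\Big)^{2j}\le\Big(\frac7{8e}\Big)^{2j}\le9^{-j}.$$
The term $k=0$ equals one, so the sum is at most $9/8$. ∎

## Appendix E. Proof of Auxiliary Lemmas

Lemma 1 rests on a deterministic inequality, which we prove first.

**Lemma 2.** *For $0<\varepsilon\le1$ there is a subset $\mathcal N$ of the unit ball of $\mathbb R^m$, with $\log|\mathcal N|\le3\varepsilon^2m$, such that every $H\in\mathbb R^{m\times m}$ satisfies*
$$\|H\|_{op}\le\max_{y\in\mathcal N}\|Hy\|_2+\max_{x\in\mathcal N}\|H^Tx\|_2+\frac{\|H\|_{\infty\to1}}{\varepsilon^4m}.\tag{4}$$

*Proof.* Let $h=(\varepsilon^4m)^{-1/2}$, and let $\mathcal N$ be the set of points of $h\mathbb Z^m$ in the unit ball. Since $\sum_{k\ge1}e^{-k^2/\varepsilon^2}\le(e^{1/\varepsilon^2}-1)^{-1}\le\varepsilon^2$,
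$$|\mathcal N|\le\sum_{z\in\mathbb Z^m}e^{(\varepsilon^4m-\|z\|_2^2)/\varepsilon^2}\le e^{\varepsilon^2m}(1+2\varepsilon^2)^m\le e^{3\varepsilon^2m}.$$

Given unit vectors $x,y$, round each co-ordinate toward zero to a multiple of $h$. This gives $x=x'+x''$ and $y=y'+y''$, where $x',y'\in\mathcal N$ and $x'',y''$ lie in both the unit ball and the cube $[-h,h]^m$. Then
$$x^THy=x^THy'+x'^THy''+x''^THy''.$$
By Cauchy–Schwarz, the first two terms are bounded by the two maxima in (4). The third is at most $h^2\|H\|_{\infty\to1}$, because a bilinear form on a pair of cubes is maximized at vertices. ∎

*Proof of Lemma 1.* After rescaling and padding with zeros, we may assume that $\sigma=1$ and that $G$ is $m\times m$. Put $H=\eta(G;t)$, and let $J(G)$ be the matrix with entries $1\{|G_{ij}|\ge t\}$. The map $\eta(\cdot\,;t)$ is odd and 1-Lipschitz, and its entrywise derivative at $G$ is almost surely $J(G)$. In particular $\mathbb EH=0$. We bound the expectation of each term in (4).

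*1) Lattice terms:* For $\|y\|_2\le1$, Fact 1(c) applied to each co-ordinate of $Hy$ gives
$$\mathbb E\|Hy\|_2^2\le\sum_{i,j}y_j^2\,\mathbb P(|G_{ij}|\ge t)\le\varepsilon^{10}m .$$
Since $\|Hy\|_2$ is a 1-Lipschitz function of $G$, Fact 1(b) yields
$$\mathbb E\max_{y\in\mathcal N}\|Hy\|_2\le\varepsilon^5\sqrt m+\sqrt{6\varepsilon^2m}\le3.5\,\varepsilon\sqrt m .$$
The same bound holds for $H^T$.

*2) Sign term:* Let $G'$ be an independent copy of $G$. Set $G_\theta=G\cos\theta+G'\sin\theta$, with derivative $\dot G_\theta$ in $\theta$. For each $\theta$, the pair $(G_\theta,\dot G_\theta)$ has the law of $(G,G')$. Since $G_0=G$ and $G_\pi=-G$,
$$-2H=\int_0^\pi J(G_\theta)\circ\dot G_\theta\,d\theta,\qquad\text{so}\qquad\mathbb E\|H\|_{\infty\to1}\le\frac\pi2\,\mathbb E\|J(G)\circ G'\|_{\infty\to1}.$$
Given $G$, the last norm is the maximum of $4^m$ linear functions $\langle J(G)\circ xy^T,G'\rangle$ of $G'$, indexed by sign vectors $x,y$. Each has mean zero and Lipschitz constant $\|J(G)\|_F$. Since $\mathbb E\|J(G)\|_F^2\le\varepsilon^{10}m^2$, Fact 1(b) gives
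$$\mathbb E\|H\|_{\infty\to1}\le\frac\pi2\sqrt{2m\log4}\ \varepsilon^5m\le3\varepsilon^5m^{3/2}.$$

*3) Conclusion:* Inserting these bounds in (4) gives $\mathbb E\|H\|_{op}\le10\varepsilon\sqrt m$. If $\varepsilon^{10}\ge m^{-3}$, then $\varepsilon^2m\ge m^{2/5}\ge\log m$. As $\|H\|_{op}$ is 1-Lipschitz in $G$, Fact 1(a) gives
$$\mathbb P\big(\|H\|_{op}>12\varepsilon\sqrt m\big)\le e^{-2\varepsilon^2m}\le1/m .$$
If instead $\varepsilon^{10}<m^{-3}$, then $\mathbb P(H\ne0)\le m^2\varepsilon^{10}\le1/m$. ∎

## References

[1] N. Laha and R. Mukherjee, "On support recovery with sparse CCA: Information theoretic and computational limits," arXiv:2108.06463.

[2] Y. Deshpande and A. Montanari, "Sparse PCA via covariance thresholding," *J. Mach. Learn. Res.*, vol. 17, 2016.

[3] M. Chen, C. Gao, Z. Ren, and H. H. Zhou, "Sparse CCA via precision adjusted iterative thresholding," arXiv:1311.6186.

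[4] C. Gao, Z. Ma, and H. H. Zhou, "Sparse CCA: Adaptive estimation and computational barriers," *Ann. Statist.*, vol. 45, 2017.

[5] P. J. Bickel and E. Levina, "Covariance regularization by thresholding," *Ann. Statist.*, vol. 36, 2008.

[6] T. d'Orsi, P. K. Kothari, G. Novikov, and D. Steurer, "Sparse PCA: Algorithms, adversarial perturbations and certificates," arXiv:2011.06585.

[7] G. Novikov, "Sparse PCA beyond covariance thresholding," arXiv:2302.10158.

[8] U. Feige and E. Ofek, "Spectral techniques applied to sparse random graphs," *Random Structures Algorithms*, vol. 27, 2005.

[9] G. V. Livshyts, "The smallest singular value of heavy-tailed not necessarily i.i.d. random matrices via random rounding," arXiv:1811.07038.

[10] C. Schütt, "Entropy numbers of diagonal operators between symmetric Banach spaces," *J. Approx. Theory*, vol. 40, 1984.

[11] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," in *Probability and Analysis*, Lecture Notes in Math., vol. 1206. Springer, 1986.

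[12] D. Kunisky, A. S. Wein, and A. S. Bandeira, "Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio," arXiv:1907.11636.

[13] Y. Ding, D. Kunisky, A. S. Wein, and A. S. Bandeira, "Subexponential-time algorithms for sparse PCA," arXiv:1907.11635.

[14] D. Elimelech and W. Huleihel, "Detection of correlated random vectors," arXiv:2401.13429.

[15] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[16] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. I. North-Holland, 2001.

[17] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[18] Y. Yu, T. Wang, and R. J. Samworth, "A useful variant of the Davis–Kahan theorem for statisticians," *Biometrika*, vol. 102, 2015.

[19] S. Janson, *Gaussian Hilbert Spaces*. Cambridge Univ. Press, 1997.
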